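# Multipliers between Q spaces in all dimensions and for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Pau described the pointwise multipliers from $Q^p_s(\mathbb T)$ to $Q^q_r(\mathbb T)$ for $1<p,q<\infty$ and $0<s,r<1$. We extend their theorem to $\mathbb T^n$ and $\mathbb R^n$, to all $0<p,q<\infty$, and to all $s,r$ for which the spaces are nontrivial, except for certain pairs of critical Sobolev spaces ($s=r=0$). This determines the multipliers of the Essén–Janson–Peng–Xiao spaces $Q_\alpha(\mathbb R^n)$ and settles a case left open by Girela and Merchán. For kernels $t^sL(t)$ with $L$ nondecreasing and slowly varying, we also find the exact condition under which the logarithmic multiplier criterion holds.

## 1. Introduction

### 1.1. The spaces

We use the norm $|x|=\max_i|x_i|$ on $\mathbb R^n$. Cubes are half-open and parallel to the axes. A cube $I$ has side $\ell(I)$ and centre $x_I$, and $I_0=[0,1)^n$.

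Let $\Omega$ be $\mathbb T^n$ or $\mathbb R^n$. Functions on $\mathbb T^n$ are $\mathbb Z^n$-periodic functions on $\mathbb R^n$, and the cubes of $\mathbb T^n$ are the cubes of $\mathbb R^n$ with side at most $1$.

For $0<p<\infty$ and $K:(0,1]\to(0,\infty)$, put
$$
E_{p,K}(f;I)=\left(\int_I\int_I\frac{|f(x)-f(y)|^p}{|x-y|^{2n}}K\Big(\frac{|x-y|}{\ell(I)}\Big)\,dx\,dy\right)^{1/p},\qquad [f]_{p,K}=\sup_I E_{p,K}(f;I).
$$
The space $Q^p_K(\Omega)$ has the quasi-norm $\|f\|_{L^p(I_0)}+[f]_{p,K}$. When $K(t)=t^s$, we write $s$ in place of $K$.

Call $(p,s)$ *admissible* if $s>n-\max(1,p)$ and, when $\Omega=\mathbb R^n$, also $s\ge0$. It is standard, and not needed below, that other pairs give only constants. The scale includes the following spaces.

- $Q^2_{n-2\alpha}(\mathbb R^n)$ is the space $Q_\alpha(\mathbb R^n)$ of [EJPX].
- For $s>n$, $Q^p_s=BMO$.
- For $s\le0$, $Q^p_s(\mathbb T^n)$ is the Sobolev space $W^{(n-s)/p,p}(\mathbb T^n)$.
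- For $n=1$ and $0<s<1$, $Q^p_s(\mathbb T)$ is the space of [BP]. Using chordal distance makes no difference, since any two points lie in one of four fixed arcs of length $3/4$.

Write $M(X,Y)=\{f:fX\subset Y\}$, $M(X)=M(X,X)$ and $M_fg=fg$. Set
$$
\Lambda(I)=\log\frac e{\ell(I)}\ \text{ on }\mathbb T^n,\qquad \Lambda(I)=1+|\log\ell(I)|+\log(1+|x_I|)\ \text{ on }\mathbb R^n .
$$

### 1.2. Previous results

Bao and Pau [BP, Theorem 1.1] treated $\Omega=\mathbb T$, $1<p,q<\infty$ and $0<s,r<1$. If $Q^p_s\subset Q^q_r$, the multipliers are the bounded $f$ with $\sup_I\Lambda(I)E_{q,r}(f;I)<\infty$. Otherwise the only multiplier is $0$.

The same logarithmic criterion was known for $BMO(\mathbb T^n)$ (Stegenga [St], Janson [J]) and for $BMO(\mathbb R^n)$ (Nakai–Yabuta [NY]). For analytic spaces on the disc it is due to Pau–Peláez [PP], Xiao [X] and Pau–Zhao [PZ].

Girela and Merchán [GM] studied multipliers from the analytic Besov space $B^p$ to $Q_r(\mathbb D)$, which corresponds to $s=0$. For $1<p\le2$ and $0<r<1$, they showed that logarithmic exponent $1-1/p$ is necessary and that any exponent greater than $1/2$ is sufficient. They left the gap open.

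Cao, Jiang and Li [CJL] recently described the multipliers of analytic $Q_K$ spaces ($n=1$, $p=2$) by capacities. They also showed that the logarithmic criterion fails there for $K(t)=t^s/\log^\beta(e/t)$ with $\beta\ge1$.

### 1.3. Results

Write $(p,s)\preceq(q,r)$ if at least one of the following holds:

- **(a)** $r>n$;
- **(b)** $p\le q$ and $r\ge\min(s,sq/p)$;
- **(c)** $p>q$ and $(n-s)/p>(n-r)/q$.

**Theorem 1.** *Let $n\ge1$ and $0<p,q<\infty$, and let $(p,s)$ and $(q,r)$ be admissible. Put $X=Q^p_s(\Omega)$ and $Y=Q^q_r(\Omega)$.*

1. *If $(p,s)\not\preceq(q,r)$, then $M(X,Y)=\{0\}$.*
2. *If $(p,s)\preceq(q,r)$ and $s<0$, then $M(X,Y)=Y$.*
3. *Let $(p,s)\preceq(q,r)$ and $s\ge0$. If $s=r=0$, assume also that $\Omega=\mathbb T^n$ and $p<q$. Put $\gamma=1$ if $s>0$, and $\gamma=1-1/p$ if $s=0$. Then $f\in M(X,Y)$ if and only if*
$$
\|f\|_\infty+\sup_I\Lambda(I)^\gamma E_{q,r}(f;I)<\infty. \tag{1.1}
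$$
*This quantity is comparable to $\|M_f\|_{X\to Y}$.*

In particular, for $\alpha<\min(1,n/2)$, a function $f$ multiplies $Q_\alpha(\mathbb R^n)$ if and only if it is bounded and
$$
\sup_I\ \Lambda(I)^2\,\ell(I)^{2\alpha-n}\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy<\infty .
$$

On $\mathbb T^n$, the only omitted case is $X=Y=W^{n/p,p}$, whose multipliers have a classical description by capacities [MS]. On $\mathbb R^n$, we omit only $s=r=0$ with $p\le q$.

**Theorem 2.** *Let $1<p<\infty$, $\max(0,n-p)<s<n$ and $K(t)=t^sL(t)$, where $L:(0,1]\to(0,\infty)$ is nondecreasing and $L(t/2)/L(t)\to1$ as $t\to0$. Let $Z$ be the space of functions on $\mathbb T^n$ with*
$$
\|f\|_Z=\|f\|_\infty+\sup_I\Lambda(I)E_{p,K}(f;I)<\infty .
$$
*Then $M(Q^p_K(\mathbb T^n))\subset Z$, with equality if and only if*
$$
\sum_{j\ge1}\big(j^pL(2^{-j})\big)^{-1/(p-1)}<\infty. \tag{1.2}
$$
*For $K(t)=t^s/\log^\beta(e/t)$ with $\beta\ge0$, equality holds exactly when $\beta<1$.*

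In the next statement, $S(I)$ is the Carleson box over an arc $I$ of normalized length $|I|$.

**Corollary 3.** *Let $1<p\le2$ and $0<r<1$. Then $f\in M(B^p,Q_r(\mathbb D))$ if and only if $f\in H^\infty$ and*
$$
\sup_I\frac{(\log(e/|I|))^{2-2/p}}{|I|^r}\int_{S(I)}|f'(z)|^2(1-|z|)^r\,dA(z)<\infty .
$$

**What is new.** Theorem 1 contains the Bao–Pau theorem and the $BMO$ theorems above. When both $s,r\le0$, it overlaps with the classical theory of Sobolev and Besov multipliers [ARS, MS, RS], and I claim no novelty there. Outside these cases, to my knowledge, the classification is new in the following directions:

- dimensions $n\ge2$, and the noncompact setting $\mathbb R^n$;
- exponents $p\le1$ or $q\le1$, including $n-1<s\le n-p$, where $Q^p_s$ contains no nonconstant smooth function;
- the endpoints $s=n$ and $r=n$, and the pairs with $s\le0<r$.

Theorem 2 gives, for the real-variable spaces, the exact threshold for the phenomenon found in [CJL]. Corollary 3 closes the multiplier gap in [GM].

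Below, all kernels satisfy $K(t)\approx K(t')$ for $t\le t'\le2t$. Unless stated otherwise, implicit constants depend only on $n$, the exponents and $K$. For $p>1$, we write $p'=p/(p-1)$.

## 2. Oscillations

Put
$$
\omega_p(f,J)=\Big(|J|^{-2}\int_J\int_J|f(x)-f(y)|^p\,dx\,dy\Big)^{1/p}.
$$
Let $f_J$ be a median of $f$ on $J$, taken separately for the real and imaginary parts. For real $f$ and each $x$, at least half of the points $y\in J$ satisfy $|f(x)-f(y)|\ge|f(x)-f_J|$. It follows that
$$
\frac1{|J|}\int_J|f-f_J|^p\approx\omega_p(f,J)^p,\qquad |f_{J'}-f_J|\lesssim\omega_p(f,J)\quad\text{if }J'\subset J,\ \ell(J')\approx\ell(J). \tag{2.1}
$$

Let $\|f\|_{*,J}=\sup_{J'\subset J}\omega_1(f,J')$. The John–Nirenberg theorem, with its extension to small exponents [Str], states that
$$
\sup_{J'\subset J}\omega_p(f,J')\approx\|f\|_{*,J}\qquad(0<p<\infty). \tag{2.2}
$$
We also use its well-known consequence
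$$
\omega_q(f,J)^q\lesssim\|f\|_{*,J}^{q-p}\,\omega_p(f,J)^p\qquad(p\le q). \tag{2.3}
$$
To see this, take the Calderón–Zygmund cubes $J_i$ of $|f-f_J|^p$ at height $\lambda^p$, where $\lambda=C\|f\|_{*,J}$. Outside them, $|f-f_J|\le\lambda$ almost everywhere. Also $|f_{J_i}-f_J|\lesssim\lambda$, so (2.2) gives
$$
\int_{J_i}|f-f_J|^q\lesssim\lambda^q|J_i|\le\lambda^{q-p}\int_{J_i}|f-f_J|^p .
$$
Summing proves (2.3).

Fix a cube $I$. Let $D_j(I)$ be its partition into $2^{jn}$ equal subcubes. For $R\in D_j(I)$, set $R^*=I$ if $j\le1$. If $j\ge2$, obtain $R^*$ by translating $3R$, in each coordinate, by the least amount that places it inside $I$. Checking one coordinate at a time shows that
$$
3R\cap I\subset R^*\subset5R\cap I,\qquad P\subset R\ \Longrightarrow\ P^*\subset R^* .
$$
Define
$$
B_j^{p,K}(f;I)=\Big(K(2^{-j})\sum_{R\in D_j(I)}\omega_p(f,R^*)^p\Big)^{1/p}.
$$
The following is a local form of the dyadic description in [EJPX].

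**Lemma 2.1.** (i) *Let $\mathcal F$ be a countable family of subcubes of $I$. Suppose that those with side in $[t,2t]$ have bounded overlap, uniformly in $t$. Then*
$$
\sum_{J\in\mathcal F}K(\ell(J)/\ell(I))\,\omega_p(f,J)^p\lesssim E_{p,K}(f;I)^p .
$$
*In particular, $\omega_p(f,I)\lesssim E_{p,K}(f;I)$.*

(ii) $E_{p,K}(f;I)^p\approx\sum_{j\ge0}B_j^{p,K}(f;I)^p$.

*Proof.* Given $x,y\in J$, at least half of the points $z\in J$ have distance at least $\ell(J)/8$ from both. Averaging the triangle inequality over these $z$ gives
$$
\omega_p(f,J)^p\lesssim|J|^{-2}\iint_{x,z\in J,\ |x-z|\ge\ell(J)/8}|f(x)-f(z)|^p\,dx\,dz .
$$
Here $|x-z|\approx\ell(J)$, and each pair $(x,z)$ occurs for boundedly many $J\in\mathcal F$. This proves (i) and one half of (ii).

For the other half, a pair $x,y\in I$ with $2^{-j-1}<|x-y|/\ell(I)\le2^{-j}$ lies in $R^*\times R^*$, where $x\in R\in D_j(I)$. ∎

By (2.1) and Lemma 2.1, convergence in $Q^p_K$ implies convergence in $L^p_{\rm loc}$. Fatou's lemma then shows that $Q^p_K$ is complete. By the closed graph theorem, every multiplier between these spaces is a bounded operator.

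**Lemma 2.2.** *Let $\|g\|_{Q^p_K}\le1$. Then $\|g\|_{*,I}\lesssim1$ and $|g_I|\lesssim\Lambda(I)$. For $K(t)=t^s$ with $(p,s)$ admissible, we also have:*

- *if $s=0$, then $|g_I|\lesssim\Lambda(I)^{1/p'}$;*
- *if $s<0$, then $E_{p,s}(g;I)+\|g\|_{*,I}\lesssim\ell(I)^{-s/p}$ and $\|g\|_\infty\lesssim1$.*

*Proof.* The bound on $\|g\|_{*,I}$ follows from Lemma 2.1 and (2.2).

On $\mathbb T^n$, join $I$ to a unit cube by an increasing chain of cubes whose sides double, except possibly for a smaller last step. On $\mathbb R^n$, join both $I$ and $I_0$ in this way to a common cube of side $\approx1+|x_I|+\ell(I)$. In either case we use $O(\Lambda(I))$ cubes $J_i$, and (2.1) gives
$$
|g_I|\lesssim1+\sum_i\omega_p(g,J_i)\lesssim\Lambda(I).
$$

If $s=0$, then $p>n\ge1$, and Lemma 2.1(i) gives $\sum_i\omega_p(g,J_i)^p\lesssim1$. Apply Hölder's inequality.

If $s<0$, we are on $\mathbb T^n$. Comparing $J$ with a unit cube containing it gives $E_{p,s}(g;J)\le\ell(J)^{-s/p}$. This gives the stated bound on $\|g\|_{*,I}$ and makes the sum above bounded. The medians of $g$ are therefore uniformly bounded, and Lebesgue's density theorem gives $\|g\|_\infty\lesssim1$. ∎

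**Lemma 2.3.** *Let $(p,s)\preceq(q,r)$ be admissible pairs, $\|g\|_{Q^p_s}\le1$, and $\sigma=\max(0,-s/p)$. Then $\|g\|_{L^q(I_0)}\lesssim1$ and $E_{q,r}(g;I)\lesssim\ell(I)^\sigma$. If $s=0<r$, then $B_j^{q,r}(g;I)\lesssim2^{-\varepsilon j}$ for some $\varepsilon>0$.*

*Proof.* Lemma 2.2 gives $E_{p,s}(g;J)+\|g\|_{*,J}\lesssim\ell(J)^\sigma$ for all $J$. The $L^q$ bound follows from (2.2). We omit $(g;I)$ from the notation.

In case (a), (2.2) gives $B_j^{q,r}\lesssim2^{-j(r-n)/q}\ell(I)^\sigma$.

In case (b), (2.3) gives
$$
(B_j^{q,r})^q\lesssim\ell(I)^{\sigma(q-p)}2^{-j\delta}(B_j^{p,s})^p,\qquad \delta=r-s+\sigma(q-p)=r-\min(s,sq/p)\ge0 .
$$

In case (c), Hölder's inequality gives $B_j^{q,r}\le2^{j[(n-r)/q-(n-s)/p]}B_j^{p,s}$.

The remaining assertions follow from these bounds and Lemma 2.1(ii). ∎

## 3. A product estimate, and sufficiency in Theorem 1

As in [St, PP], we separate $g_I$ from $g-g_I$. We then estimate the second part one dyadic generation at a time.

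**Proposition 3.1.** *Let $0<q<\infty$, $E=E_{q,K}$ and $\theta=\min(1,q)$. Fix $I$ and put*
$$
w_j=\max_{R\in D_j(I)}E(f;R^*),\qquad \kappa_j=\sup_{i\ge0}\frac{K(2^{-i-j})}{K(2^{-i})K(2^{-j})}.
$$
*Then*
$$
E(fg;I)\lesssim\|f\|_\infty E(g;I)+|g_I|E(f;I)+\Big(\sum_{j\ge0}\big(\kappa_j^{1/q}w_jB_j^{q,K}(g;I)\big)^\theta\Big)^{1/\theta}. \tag{3.1}
$$

*Proof.* From $fg=f(g-g_J)+g_Jf$ and (2.1),
$$
\omega_q(fg,J)\lesssim\|f\|_\infty\,\omega_q(g,J)+|g_J|\,\omega_q(f,J).
$$
On the tree $\bigcup_kD_k(I)$, define a measure by
$$
\mu(\{P\})=K(2^{-k})\,\omega_q(f,P^*)^q\qquad(P\in D_k(I)).
$$
Let $\mathcal S(R)=\{P:P\subset R\}$. Fix any exponent $a\in(0,\infty)$ and put
$$
G=\sum_R\omega_a(g,R^*)\mathbf 1_{\mathcal S(R)} .
$$
Telescoping with (2.1) gives $|g_{P^*}|\lesssim|g_I|+G(P)$. By Lemma 2.1(ii),
$$
E(fg;I)\lesssim\|f\|_\infty E(g;I)+|g_I|E(f;I)+\|G\|_{L^q(\mu)}. \tag{3.2}
$$

For $R\in D_j(I)$, apply Lemma 2.1(i) inside $R^*$ to the cubes $P^*$ with $P\subset R$. This gives
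$$
\mu(\mathcal S(R))\le\kappa_jK(2^{-j})\sum_{i\ge0}K(2^{-i})\sum_{P\in D_i(R)}\omega_q(f,P^*)^q\lesssim\kappa_jK(2^{-j})w_j^q. \tag{3.3}
$$
Take $a=q$. For fixed $j$, the sets $\mathcal S(R)$ with $R\in D_j(I)$ are disjoint. The corresponding part of $G$ thus has $L^q(\mu)$ quasi-norm $\lesssim\kappa_j^{1/q}w_jB_j^{q,K}(g;I)$. Since $\|\cdot\|_{L^q(\mu)}^\theta$ is subadditive, (3.1) follows. ∎

For power kernels, $\kappa_j=1$.

**Sufficiency in Theorem 1(3).** Suppose that the quantity in (1.1) and $\|g\|_X$ are at most $1$. Lemmas 2.2 and 2.3 bound $\|fg\|_{L^q(I_0)}$ and the first two terms in (3.1) and (3.2). It remains to bound the last term in one of these inequalities.

*Case $s>0$.* We have $w_j\lesssim(1+|j-\log_2\ell(I)|)^{-1}$. This sequence is bounded in $\ell^\infty$, and in $\ell^{q'}$ if $q>1$, uniformly in $I$. By Lemma 2.3, $(B_j^{q,r}(g;I))_j$ is bounded in $\ell^q$. The last term of (3.1) is therefore bounded, directly if $q\le1$ and by Hölder's inequality if $q>1$.

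*Case $s=0<r$.* Here $w_j\le1$ and $B_j^{q,r}(g;I)\lesssim2^{-\varepsilon j}$, which suffices.

*Case $s=r=0$, $p<q$, $\Omega=\mathbb T^n$.* We use (3.2) with $a=p$, and Hedberg's splitting argument [H]. Put $b_R=\omega_p(g,R^*)$, so that $\sum_Rb_R^p\lesssim1$. By (3.3), $\mu(\mathcal S(R))\lesssim(1+j)^{-q/p'}$ for $R\in D_j(I)$. Thus $\mu$ has bounded mass, and
$$
H^p:=\sum_j\sum_{R\in D_j(I)}(1+j)^{q/p'}b_R^p\mathbf 1_{\mathcal S(R)}\quad\text{satisfies}\quad\int H^p\,d\mu\lesssim1 .
$$
For $N\ge1$, split $G$ at generation $N$ and apply Hölder's inequality to both parts:
$$
G\lesssim N^{1/p'}+H\Big(\sum_{j\ge N}(1+j)^{-q/p}\Big)^{1/p'}\lesssim N^{1/p'}\big(1+HN^{-q/(pp')}\big).
$$
At each point of the tree choose $N=\max(1,H^{pp'/q})$. Then $G^q\lesssim1+H^p$, so $\|G\|_{L^q(\mu)}\lesssim1$. ∎

**Proof of Theorem 1(2).** Since $1\in X$, we have $M(X,Y)\subset Y$. Conversely, let $\|f\|_Y,\|g\|_X\le1$ and $\sigma=-s/p>0$. Apply (3.1) with $f$ and $g$ interchanged. Lemmas 2.2 and 2.3 give
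$$
E_{q,r}(fg;I)\lesssim1+\Lambda(I)\ell(I)^\sigma+\Big(\sum_j2^{-j\sigma\theta}\Big)^{1/\theta}\lesssim1 .
$$
Also $\|fg\|_{L^q(I_0)}\le\|g\|_\infty\lesssim1$. ∎

## 4. Test functions, and necessity in Theorem 1(3)

Fix $p$ and let $m=\max(1,p)$. Define
$$
\phi_J=\mathbf 1_J\quad(p\le1),\qquad \phi_J(x)=\min\big\{1,(2-2|x-x_J|/\ell(J))_+\big\}\quad(p>1).
$$
Then $\phi_J=1$ on $J$ and $\phi_J=0$ outside $2J$. With $\Delta_hu=u(\cdot+h)-u$,
$$
\|\Delta_h\phi_J\|_p^p\lesssim|J|\min(1,|h|/\ell(J))^m. \tag{4.1}
$$
If $L$ is as in Theorem 2, then for every $\varepsilon>0$,
$$
1\le L(t')/L(t)\le C_\varepsilon(t'/t)^\varepsilon\qquad(0<t\le t'\le1). \tag{4.2}
$$

**Lemma 4.1.** *Let $K(t)=t^sL(t)$, where $n-m<s<n$ and $L$ satisfies (4.2). Consider a family of cubes with finitely many side lengths, all powers of $2$, in which cubes of equal side are disjoint. If $g=\sum_J\lambda_J\phi_J$, then for every cube $I\subset\mathbb R^n$,*
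$$
E_{p,K}(g;I)^p\lesssim\sum_{\ell(J)\le\ell(I),\ 2J\cap I\ne\emptyset}|\lambda_J|^pK\Big(\frac{\ell(J)}{\ell(I)}\Big)+\Theta(I). \tag{4.3}
$$
*Here $\Theta(I)=\sup_J|\lambda_J|^p$ if $p>1$. If $p\le1$, then $\Theta(I)$ is the sum of $|\lambda_J|^p$ over the $J$ with $\ell(J)>\ell(I)$ and $\partial J\cap I\ne\emptyset$.*

*Proof.* Write $\ell=\ell(I)$. Let $g_1$ be the part of $g$ formed from the cubes in the displayed sum. Put $A_k=2^{-kn}\sum|\lambda_J|^p$, summing over those of these cubes that have side $2^{-k}$.

Doubles of cubes of equal side have bounded overlap. By (4.1), subadditivity of $\|\cdot\|_p^{p/m}$, and Hölder's inequality, for small $\varepsilon>0$,
$$
\|\Delta_hg_1\|_p^p\lesssim\Big(\sum_kA_k^{1/m}\min(1,2^k|h|)\Big)^m\lesssim\sum_kA_k\min\big\{(2^k|h|)^\varepsilon,(2^k|h|)^{m-\varepsilon}\big\}.
$$
Integrate against $|h|^{-2n}K(|h|/\ell)$ over $|h|\le\ell$. By (4.2), the $k$th term contributes at most a constant times
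$$
A_k2^{kn}K(2^{-k}/\ell)\Big(\int_0^1v^{m-\varepsilon+s-n}\frac{dv}v+\int_1^\infty v^{2\varepsilon+s-n}\frac{dv}v\Big).
$$
Both integrals converge for small $\varepsilon$. This gives the sum in (4.3).

On $I$, the function $g-g_1$ involves only cubes with $\ell(J)>\ell$. If $p>1$, their sum has Lipschitz constant $\lesssim\sup_J|\lambda_J|/\ell$. If $p\le1$, each $\mathbf 1_J$ is constant on $I$ unless $\partial J$ meets $I$, and always $\int_I|\Delta_h\mathbf 1_J|^p\lesssim|h|\ell^{n-1}$. In both cases
$$
E_{p,K}(g-g_1;I)^p\lesssim\Theta(I)\int_0^1v^{m-n}K(v)\frac{dv}v\lesssim\Theta(I). \qquad∎
$$

**Logarithmic test functions.** Let $(p,s)$ be admissible with $s\ge0$. Let $u$ be the sum of $\phi_J$ over $N$ concentric cubes whose sides are consecutive powers of $2$. Then
$$
E_{p,s}(u;I)\lesssim N^{1-\gamma}\qquad\text{for all }I\subset\mathbb R^n. \tag{4.4}
$$
Indeed, $E_{p,s}$ decreases with $s$, so if $s\ge n$ we may replace $s$ by $n-1/2$. The sum in (4.3) is a bounded geometric sum if $s>0$, and is at most $N$ if $s=0$. Also $\Theta(I)\lesssim1$, because $I$ meets the boundaries of only boundedly many of the concentric cubes larger than $I$.

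If all the sides are at most $1/2$, then $\|u\|_{L^p(\mathbb R^n)}\lesssim1$, so $\|u\|_X\lesssim N^{1-\gamma}$. On $\mathbb T^n$ we periodize $u$. The bound persists, since a cube of side at most $1$ meets boundedly many translates of the support.

**Necessity in Theorem 1(3).** Let $\|M_f\|\le1$. Testing on the constant $1$ gives $\|f\|_Y\le1$.

Let $J$ have side $2^{-k}\le1/4$. Then $f\phi_J$ equals $f$ on $J$ and vanishes on $4J\setminus2J$. Hence
$$
\frac1{|J|}\int_J|f|^q\lesssim\omega_q(f\phi_J,4J)^q\lesssim\|\phi_J\|_X^q\lesssim1 .
$$
Lebesgue differentiation gives $\|f\|_\infty\lesssim1$.

Next let $\ell(I)\le1/2$ and $N=\lfloor\log_2(1/\ell(I))\rfloor$. Form $u$ from the cubes centred at $x_I$ with sides $2^{-1},\dots,2^{-N}$. Since $u=N$ on $I$,
$$
NE_{q,r}(f;I)=E_{q,r}(fu;I)\lesssim N^{1-\gamma}.
$$
Together with $\|f\|_Y\le1$, this gives, for every $I$,
$$
E_{q,r}(f;I)\lesssim\big(1+\log_+(1/\ell(I))\big)^{-\gamma}. \tag{4.5}
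$$
This finishes the proof on $\mathbb T^n$.

On $\mathbb R^n$, the hypotheses imply $r>0$. Put $T=1+|x_I|+\ell(I)$. Since $\Lambda(I)\approx1+\log_+(1/\ell(I))+\log T$, it remains to show that $E_{q,r}(f;I)\lesssim(\log T)^{-\gamma}$ for large $T$.

Let $N=\lfloor\frac12\log_2T\rfloor$, and form $u$ from the cubes centred at $0$ with sides $2,\dots,2^N$. The function $g=N-u$ vanishes on $I_0$, so $\|g\|_X\lesssim N^{1-\gamma}$. Therefore
$$
F:=fu=Nf-fg\quad\text{satisfies}\quad[F]_{q,r}+\|F\|_\infty\lesssim N .
$$
Also, $F$ vanishes outside the cube $J$ centred at $0$ with side $2^{N+1}\le2\sqrt T$.

If $I\cap J=\emptyset$, then $E_{q,r}(F;I)=0$. Otherwise $\ell(I)\ge T/2$ for large $T$, so $\rho=\ell(J)/\ell(I)\le4T^{-1/2}$. A pair outside $3J\times3J$ contributes to $E_{q,r}(F;I)$ only if one point is in $J$ and the two points are at least $\ell(J)$ apart. Thus
$$
E_{q,r}(F;I)^q\lesssim N^q\Big(\rho^r+\rho^n\int_\rho^1v^{r-n}\frac{dv}v\Big)\lesssim N^q\rho^{\min(r,1/2)}\lesssim1 .
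$$
In both cases, $Nf=fg+F$ gives $NE_{q,r}(f;I)\lesssim N^{1-\gamma}$, as required. ∎

## 5. Proof of Theorem 1(1)

Averaging over translations replaces the arguments with Blaschke products and tangential limits in [BP].

**Lemma 5.1.** *If $M(X,Y)\ne\{0\}$, there is a constant $C$ such that*
$$
E_{q,r}(g;I_0)\le C\big([g]_{p,s}+\|g\|_\infty\big)\qquad\text{for all }g\in X\cap L^\infty. \tag{5.1}
$$

*Proof.* Let $f\ne0$ be a multiplier, so that $f\in Y$. Choose a large cube $V\subset\mathbb R^n$ and $c>0$ with $\int_V|f(x+t)|^q\,dt\ge c$ for all $x\in I_0$. With $g_t=g(\cdot-t)$,
$$
f(x+t)\big(g(x)-g(y)\big)=(fg_t)(x+t)-(fg_t)(y+t)-g(y)\big(f(x+t)-f(y+t)\big).
$$
Take absolute values to the power $q$, multiply by $|x-y|^{r-2n}$, and integrate over $x,y\in I_0$ and $t\in V$. We obtain
$$
c\,E_{q,r}(g;I_0)^q\lesssim|V|\Big(\sup_t[fg_t]_{q,r}^q+\|g\|_\infty^q[f]_{q,r}^q\Big).
$$
Since $\|g_t\|_X\le[g]_{p,s}+\|g\|_\infty$, this proves (5.1). ∎

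Suppose $(p,s)\not\preceq(q,r)$, so that $r\le n$. We show that (5.1) fails.

Let $k\ge0$, and let $\rho\le2^{-k-2}$ be a power of $2$. Define $u_{k,\rho}=\sum_J\phi_J$, where $J$ runs over the cubes of side $\rho$ concentric with the cubes of $D_k(I_0)$. On $\mathbb T^n$, extend this function periodically. Then $0\le u_{k,\rho}\le1$. Lemma 2.1(i), applied to the cubes $4J$, gives
$$
E_{q,r}(u_{k,\rho};I_0)^q\gtrsim2^{kn}\rho^r. \tag{5.2}
$$

For admissible $(p,s)$ with $s<n$, Lemma 4.1 gives
$$
[u_{k,\rho}]_{p,s}^p\lesssim1+2^{kn}\rho^s. \tag{5.3}
$$
Indeed, $\Theta(I)\lesssim1$, and for $\ell=\ell(I)\ge\rho$ the sum in (4.3) is at most a constant times
$$
\big(1+2^{kn}\min(\ell,1)^n\big)(\rho/\ell)^s\lesssim1+2^{kn}\rho^s. \tag{5.4}
$$
Here we used that $\ell\le1$ when $s<0$.

Finally, put $u_k=u_{k,2^{-k-2}}$. In each $R\in D_j(I_0)$ with $j\le k$, this function equals $1$ on a fixed proportion of $R$ and $0$ on another. Therefore
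$$
\omega_q(u_k,R)\gtrsim1\qquad(R\in D_j(I_0),\ j\le k). \tag{5.5}
$$

**Case 1: $s\ge n$.** By (5.5) and Lemma 2.1(i),
$$
E_{q,r}(u_N;I_0)^q\gtrsim\sum_{j=0}^N2^{j(n-r)}\ge N .
$$
If $s>n$, then $[u_N]_{p,s}\lesssim\|u_N\|_\infty\le1$, contradicting (5.1).

If $s=n$, then $[u_N]_{p,n}^p\lesssim N$. Indeed, pairs with $|x-y|\ge2^{-N}\ell(I)$ contribute $O(N)$. By (5.3), the other pairs contribute at most $2^{-N/2}[u_N]_{p,n-1/2}^p\lesssim1$. Since (b) fails, either $r<n$, or $r=n$ and $p>q$. Each possibility contradicts (5.1) as $N\to\infty$.

**Case 2: $s<n$ and $p\le q$.** Now $r<\min(s,sq/p)$. Let $\rho\to0$.

If $s\le0$, take $g=\rho^{-s/p}u_{0,\rho}$. If $s>0$, take $g=u_{k,\rho}$ with $2^{kn}\approx\rho^{-s}$. This choice is allowed for small $\rho$ because $s<n$.

By (5.3), the right side of (5.1) stays bounded. By (5.2), the $q$th power of the left side is $\gtrsim\rho^{r-sq/p}$ in the first case and $\gtrsim\rho^{r-s}$ in the second. Both tend to infinity.

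**Case 3: $s<n$ and $p>q$.** Now $0<\alpha:=(n-s)/p\le(n-r)/q$. As in [BP], we use independent random signs $\epsilon_k$. Let
$$
g=\sum_{k=1}^N\epsilon_k2^{-k\alpha}u_k .
$$
Then $\|g\|_\infty\lesssim1$. In (4.3), $\Theta(I)\lesssim\sum_k2^{-k\alpha p}\lesssim1$, and each $k$ contributes $O(1)$ to the sum by (5.4). Hence $[g]_{p,s}\lesssim N^{1/p}$ for every choice of signs.

Reversing only $\epsilon_k$ changes $g$ by $\pm2^{1-k\alpha}u_k$. So (5.5) gives $\mathbb E\,\omega_q(g,R)^q\gtrsim2^{-k\alpha q}$ for $R\in D_k(I_0)$. By Lemma 2.1(i),
$$
\mathbb E\,E_{q,r}(g;I_0)^q\gtrsim\sum_{k=1}^N2^{k(n-r-\alpha q)}\ge N .
$$
Thus (5.1) would give $N^{1/q}\le C'N^{1/p}$ for all $N$, which is false. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Write $X=Q^p_K(\mathbb T^n)$ and $E=E_{p,K}$. Since $K(t)\lesssim t^s$ with $s>0$, the test functions of Section 4 are bounded in $X$. The proofs of $\|f\|_\infty\lesssim1$ and (4.5) therefore apply with $\gamma=1$, and give $M(X)\subset Z$.

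Assume (1.2), and let $\|f\|_Z,\|g\|_X\le1$. In (3.1), we have $w_j\lesssim(1+j)^{-1}$, and monotonicity of $L$ gives $\kappa_j\le1/L(2^{-j})$. By (1.2), $(\kappa_j^{1/p}w_j)_j$ is bounded in $\ell^{p'}$. Hölder's inequality and Lemmas 2.1 and 2.2 give $\|fg\|_X\lesssim1$.

Conversely, suppose $Z=M(X)$. Both $Z$ and $X$ are Banach spaces, so the closed graph theorem and uniform boundedness give
$$
\|fg\|_X\lesssim\|f\|_Z\|g\|_X. \tag{6.1}
$$

**Step 1: a trace inequality.** Let $\psi$ be a periodic Lipschitz function such that
$$
\int_I|\psi|^p\le\ell(I)^s\Lambda(I)^{-p}\qquad\text{for all cubes }I\text{ of }\mathbb T^n. \tag{6.2}
$$
We claim that, with a constant independent of $\psi$,
$$
\|\psi g\|_{L^p(I_0)}\lesssim\|g\|_X\qquad\text{for all periodic Lipschitz }g. \tag{6.3}
$$

Set
$$
f_N(x)=a_N\psi(x)e^{2\pi iNx_1},\qquad a_N^{-p}=N^nK(1/N).
$$
By (4.2), $a_N^{-p}\gtrsim N^{(n-s)/2}$. In particular, $\|f_N\|_\infty\to0$. Let $\ell=\ell(I)$.

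If $\ell\le1/N$, the Lipschitz bound for $f_N$ gives
$$
\Lambda(I)E(f_N;I)\le C_\psi a_NN\ell\log(e/\ell)\le C_\psi a_N\log(eN)\to0 .
$$

If $\ell>1/N$, use
$$
|f_N(x)-f_N(y)|\lesssim a_N|\psi(x)|\min(1,N|x-y|)+C_\psi a_N|x-y| .
$$
Integrating as in Lemma 4.1 gives
$$
\Lambda(I)^pE(f_N;I)^p\lesssim\frac{L(1/(N\ell))}{L(1/N)}\,\frac{\Lambda(I)^p}{\ell^s}\int_I|\psi|^p+C_\psi a_N^p .
$$
By (4.2), the first term is $\lesssim\|\psi\|_\infty^p\ell^{(n-s)/2}\Lambda(I)^p$. It is therefore at most $1$ when $\ell\le\delta$, for some $\delta=\delta(\psi)>0$. For $\ell\ge\delta$, (6.2) bounds it by $L(1/(N\delta))/L(1/N)$, which tends to $1$. Hence
$$
\limsup_{N\to\infty}\|f_N\|_Z\lesssim1,
$$
with a constant independent of $\psi$.

For $h\in[\frac1{4N},\frac1{2N}]^n$, we have $|e^{2\pi iNh_1}-1|\ge1$, so
$$
|\Delta_h(f_Ng)(x)|\ge a_N\big(|\psi(x)g(x)|-C_{\psi,g}/N\big).
$$
The integral of $|h|^{-2n}K(|h|)$ over these $h$ is $\approx a_N^{-p}$. Integrating over $x\in[0,1-1/N]^n$ gives
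$$
\liminf_{N\to\infty}E(f_Ng;I_0)\gtrsim\|\psi g\|_{L^p(I_0)} .
$$
Together with (6.1), this proves (6.3).

**Step 2: a Cantor set.** We use a tree with prescribed branching numbers, a device that also underlies the counterexample in [CJL]. Put $t_j=2^{js}(1+j)^p$ and $\mathcal C_0=\{I_0\}$. Given $\mathcal C_j\subset D_j(I_0)$, of cardinality $\nu_j$, form $\mathcal C_{j+1}$ as follows. If $\nu_j<t_{j+1}$, keep all children of every cube. Otherwise keep one child of every cube.

The sequence $t_j$ increases, and eventually $t_{j+1}\le2^nt_j$. Induction therefore gives $\nu_j\approx t_j$.

Extend the families periodically and put $v_j=\sum_{J\in\mathcal C_j}\phi_J$. Suppose $2^{-i}\le\ell(I)<2^{1-i}$. For $j\ge i$, the number of $J\in\mathcal C_j$ with $2J\cap I\ne\emptyset$ is $\lesssim\nu_j/\nu_i$.

Fix $k$ and let $\psi=(\nu_k2^{-kn})^{-1/p}v_k$. Then
$$
\int_I\psi^p\lesssim1/\nu_i\approx\ell(I)^s\Lambda(I)^{-p}.
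$$
For $i\le k$, this follows from the count above. For $i>k$, it follows from $v_k\lesssim1$ and $\nu_i\le2^{(i-k)n}\nu_k$. So a fixed multiple of $\psi$ satisfies (6.2).

Define
$$
W_j=1+(1+j)^pL(2^{-j/2}),\qquad b_j=W_j^{-1/(p-1)},\qquad g=\sum_{j=0}^kb_jv_j .
$$
Lemma 4.1 gives
$$
E(g;I)^p\lesssim\max_{j\le k}b_j^p+\sum_{j=i}^kb_j^p\Big(\frac{1+j}{1+i}\Big)^pL(2^{i-j})\lesssim\sum_{j=0}^kb_j^pW_j=\sum_{j=0}^kb_j .
$$
For the second inequality, the coefficient of $b_j^p$ is bounded if $i\ge j/2$, while $L(2^{i-j})\le L(2^{-j/2})$ if $i<j/2$. Also, since $s<n$,
$$
\|g\|_{L^p(I_0)}\lesssim\sum_{j\le k}b_j(\nu_j2^{-jn})^{1/p}\lesssim\max_{j\le k}b_j .
$$

On the cubes of $\mathcal C_k$, we have $g\ge\sum_{j\le k}b_j$. The integral of $\psi^p$ over those cubes in $I_0$ is at least $1$. Hence (6.3) gives
$$
\Big(\sum_{j\le k}b_j\Big)^p\lesssim\sum_{j\le k}b_j
$$
uniformly in $k$. Since $p>1$, it follows that $\sum_jW_j^{-1/(p-1)}<\infty$. In particular $W_j\to\infty$, so $W_{2j}\approx j^pL(2^{-j})$ for large $j$. This proves (1.2). ∎

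## 7. Proof of Corollary 3

Necessity is proved in [GM, Section 2]. For sufficiency, we use three known facts.

- Functions in $B^p$ lie in $H^1$, and their boundary values lie in $W^{1/p,p}(\mathbb T)=Q^p_0(\mathbb T)$. This is the classical boundary description of $B^p$.
- For $f\in H^\infty$, by [BP, Lemma 2.2],
$$
\int_I\int_I\frac{|f(\zeta)-f(\eta)|^2}{|\zeta-\eta|^{2-r}}\,|d\zeta|\,|d\eta|\lesssim\int_{S(3I)}|f'(z)|^2(1-|z|)^r\,dA(z).
$$
- A function in $H^1$ with boundary values in $Q^2_r(\mathbb T)$ belongs to $Q_r(\mathbb D)$ [BP, Corollary 2.5].

By the second fact, the boundary function of $f$ satisfies (1.1) with $q=2$ and $\gamma=1-1/p$. Since $p\le2$, we have $(p,0)\preceq(2,r)$. For $g\in B^p$, the first fact and Theorem 1 give $fg\in H^1\cap Q^2_r(\mathbb T)$. The third fact gives $fg\in Q_r(\mathbb D)$. ∎
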